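\documentclass[11pt]{article}
\usepackage{amsfonts, amssymb, amsthm, amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{step}{}[subsection]
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\VV}{\mathbb V}
\newcommand{\OO}{\mathcal O}
\newcommand{\fc}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{On the finiteness theorem for rational maps\\
with targets of any Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $X$ be a variety of general type, of dimension $n$ and
canonical volume $v$. Compose each dominant rational map
$X\dashrightarrow Y$ with the Iitaka fibration of $Y$. We prove that at most
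$(v+2)^{c_nv}$ maps arise, up to birational equivalence, with no hypothesis
on $Y$ or on the degree. We also prove that the canonical rings of the
varieties $Y$ fall into finitely many isomorphism classes, whose number is
bounded in terms of $n$ and $v$. For targets of general type these
statements are the Iitaka-Severi finiteness theorem.
\end{abstract}

\section*{Introduction}

Let $X$ be a complex projective variety of general type, of dimension $n$,
and let $v=\vol(K_X)$. Up to birational equivalence, $X$ has only finitely
many dominant rational maps to varieties of general type. This is the
theorem of Maehara \cite{M}, completed by the uniform birationality of
pluricanonical maps \cite{HM}, \cite{Tak}, \cite{Tsu}. Guerra and Pirola
\cite{GP1}, \cite{GP2} bounded the number of those of finite degree by a
computable function of $n$, $v$ and the uniform pluricanonical degree.
Earlier estimates for canonically polarized manifolds are due to Bandman and
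Dethloff \cite{BD}, whose bound has the form $(Av)^{(Bv)^2}$, and to Heier
\cite{H}.

In this paper we remove the hypothesis on the target. The maps themselves
are then no longer finite in number. If $C,C'$ are curves of genus at least
$2$ and $C$ covers an elliptic curve $E$, then $C\times C'$ dominates
$E'\times C'$ for every $E'$ isogenous to $E$. We show that the
pluricanonical part of the target still obeys the finiteness theorem.

To a dominant rational map $f:X\dashrightarrow Y$ we attach the subfield
$I(f)\subset\C(X)$ of ratios of pluricanonical forms of $Y$. It describes
the composition of $f$ with the Iitaka fibration of $Y$, and it is all of
$f^*\C(Y)$ when $Y$ is of general type. Our first result (theorem
\ref{fields}) is that, as $f$ runs over \emph{all} dominant rational maps,
$$\#\{I(f)\}\ \le\ (v+2)^{c_nv}.$$
The second (theorem \ref{rings}) is that the varieties dominated by $X$ have
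only finitely many canonical rings, their number being bounded in terms of
$n$ and $v$. Every variety is dominated by one of general type, so both sets
are finite for any $X$.

The closest result that we know is due to Bartsch, Javanpeykar and Rousseau
\cite{BJR}, who prove finiteness for maps whose orbifold base is of general
type. An Iitaka fibration need not be of this kind, since its positivity may
come from the variation of the fibres. A properly elliptic surface over
$\mathbb P^1$ with a section is an example. Deformations of morphisms onto a
fixed non-uniruled variety are described in \cite{HKP}, and the log canonical
models of a fixed variety are studied in \cite{LL}.

We keep the classical division into rigidity and boundedness. However the
degree of $f$ is now unbounded, so there is no bounded family of graphs. We
deform only a pencil of pluricanonical forms on $X$, with no target attached
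to the deformed pencil. We show that if a pencil comes from $Y$, then a
topologically trivial deformation stays in $I(f)$ to leading order (theorem
\ref{rigidity}). The proof applies Hodge theory to roots of pluricanonical
forms, a device familiar from the work of Kawamata \cite{K} and Levine
\cite{Le}, and relies on Deligne's semisimplicity theorem. It follows that
the fields $I(f)$ are critical values of a map on a bounded parameter space.
We count these by Yomdin's method of near-critical points (proposition
\ref{stationary}). The estimates of complexity are proved in
\S\ref{complexity}.

The role of uniform birationality is taken by the effective Iitaka fibration
theorem, proved in the recent preprints \cite{OAI} and \cite{HLS}. The
rigidity theorem and the estimate in a given pluricanonical degree
(proposition \ref{count}) do not depend on it. We do not determine the true
order of growth of $\#\{I(f)\}$, which is not polynomial even for curves
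\cite{Kani}. Our bound for the number of canonical rings is not explicit.

\section{Results on pluricanonical forms}

The varieties $X$ and $Y$ are always smooth and projective over $\C$. When
$f:X\dashrightarrow Y$ has finite degree, we identify functions and
pluricanonical forms on $Y$ with their pullbacks.

\subsection{Volume and Iitaka fields}\label{vol}

If a subsystem of $|jK_X|$ defines a generically finite map $\Phi$, then
\begin{equation}\label{degree}
\deg\Phi\cdot\deg\Phi(X)\le j^n\vol(K_X),
\end{equation}
see \cite[\S11.4]{L}. The canonical ring of $Y$ is the graded algebra
$R(Y)=\bigoplus_jH^0(Y,jK_Y)$. The \emph{Iitaka field} $I(Y)\subset\C(Y)$
consists of the ratios of elements of $R(Y)$ of equal degree. Its
transcendence degree is $\max(\kappa(Y),0)$. We put $I(f)=f^*I(Y)$.

The following theorem is due to OpenAI \cite[Theorem 1.1]{OAI}. Another
proof is given by Hu, Liu and Shen \cite[Theorem 1.1, Corollary 1.2]{HLS}.
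See \cite{BZ} for the earlier cases.

\begin{thm}\label{iitaka}
For every $n$ there is an integer $m_n>0$ with the following property. If
$\dim Y\le n$ and $\kappa(Y)\ge0$, then $H^0(Y,m_nK_Y)\ne0$ and the ratios of
its elements generate $I(Y)$.
\end{thm}

\subsection{Traces and integrability}

An $m$-canonical form $s$ defines a measure $|s|^{2/m}$. For
$f:X\dashrightarrow Y$ of finite degree, let $\tr:\C(X)\to\C(Y)$ be the trace
divided by the degree, that is, the average over the fibres. For any
nonnegative measurable density $\mu$ pulled back from $Y$ we have
\begin{equation}\label{contraction}
\int_X|\tr\psi|^2\mu\le\int_X|\psi|^2\mu .
\end{equation}

\begin{lem}\label{trace}
Let $0\ne s\in H^0(Y,mK_Y)$ and $\psi\in\C(X)$. If
$\int_X|\psi|^2|s|^{2/m}$ is finite, then $\tr\psi\in I(Y)$.
\end{lem}

\begin{proof}
By (\ref{contraction}) the function $\tr\psi$ has no pole on $Y$ outside
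$\dv(s)$. Hence $(\tr\psi)s^j$ is regular for large $j$.
\end{proof}

Let $g\not\equiv0$ be holomorphic on a disc with coordinate $\tau$. Then
$|g|^{2/m}$ is subharmonic, and
$\partial_\tau\bar\partial_\tau|g|^{2/m}=m^{-2}|g'/g|^2|g|^{2/m}$ where
$g\ne0$. So for every test function $\chi\ge0$,
\begin{equation}\label{subharmonic}
\int\chi\,|g'/g|^2|g|^{2/m}\le
m^2\int|\partial_\tau\bar\partial_\tau\chi|\,|g|^{2/m}.
\end{equation}

\subsection{Square integrable forms and Hodge structures}

Let $M$ be smooth and quasi-projective of pure dimension $r\ge0$, with a
smooth projective compactification $\overline M$. We write $L^2(M)$ for the
space of holomorphic $r$-forms $\beta$ on $M$ with
$\|\beta\|^2=i^{r^2}\int\beta\wedge\bar\beta<\infty$. It equals
$H^0(\overline M,K_{\overline M})$.

Let $H^r_!(M)$ be the image of $H^r_c(M,\C)\to H^r(M,\C)$. The cup product,
multiplied by $i^{r^2}$, induces a hermitian form $Q$ on it. If
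$\beta\in L^2(M)$, the class of $\beta$ on $\overline M$ restricts to zero on
$\overline M\setminus M$, because $F^rH^r=0$ in dimension less than $r$. It
therefore lifts to $H^r_c(M)$, and
\begin{equation}\label{norm}
[\beta]\in H^r_!(M),\qquad \|\beta\|^2=Q([\beta],[\beta]).
\end{equation}
In particular $\beta$ is determined by its class on $M$. The space
$H^r_!(M)$ is a subquotient of the Hodge structure $H^r(\overline M)$, and
its $(r,0)$ part is $L^2(M)$.

Let now $\HH$ be a polarized variation of Hodge structure on a smooth
algebraic curve. By Deligne \cite[1.12, 1.13]{D} the complex local system is
semisimple,
\begin{equation}\label{isotypic}
\HH=\bigoplus_\rho\VV_\rho\otimes U_\rho ,
\end{equation}
with the $\VV_\rho$ irreducible and distinct. Moreover there are polarized
complex variations of Hodge structure on the $\VV_\rho$, and polarized Hodge
structures on the vector spaces $U_\rho$, for which (\ref{isotypic}) is an
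isomorphism of polarized variations.

\begin{lem}\label{hodge}
Let $F=F^r$ be a Hodge subbundle of $\HH$, with $F^{r+1}=0$.
\begin{enumerate}
\item Every endomorphism of the local system $\HH$ is bounded in the Hodge
norm.
\item For every morphism of local systems $p:\HH\to\VV_\rho$ there is
$u\ne0$ in $U_\rho$ such that the endomorphism $p\otimes u$ of $\HH$ maps $F$
into $F$.
\end{enumerate}
\end{lem}

\begin{proof}
1. An endomorphism acts only on the constant factors $U_\rho$.
2. The part of $F$ in $\VV_\rho\otimes U_\rho$ is either zero or the tensor
product of the highest Hodge pieces of the two factors. Take $u$ in the
highest Hodge piece of $U_\rho$.
\end{proof}

\section{Rigidity}

The rigidity statement that we need concerns pencils of pluricanonical forms
on $X$.

\subsection{The rigidity theorem}

Fix $m>0$ and put $V=H^0(X,mK_X)$. Let $\Delta$ be a disc centred at $0$,
and let $s_0,s_1:\Delta\to V$ be holomorphic maps, linearly independent at
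every $\tau\in\Delta$. We call this family of pencils \emph{topologically
trivial} if there are open sets $\mathcal U\subset X\times\Delta$ and
$\mathcal C\subset\C^*\times\Delta$ such that:
\begin{itemize}
\item each slice $U_\tau$ is a dense affine Zariski open subset of $X$ on
which $s_0(\tau)$ and $s_1(\tau)$ do not vanish, and each slice $C_\tau$ is
cofinite in $\C^*$;
\item the maps $(s_1/s_0,\tau):\mathcal U\to\mathcal C$ and
$\mathcal C\to\Delta$ are $C^\infty$ fibre bundles.
\end{itemize}

\begin{thm}\label{rigidity}
Consider a topologically trivial family of pencils of the form
$$s_i(\tau)=s_i+\tau^j\dot s_i+O(\tau^{j+1}),\qquad i=0,1,\quad j\ge1 .$$
Assume that $s_0,s_1\in H^0(Y,mK_Y)$ for some dominant map
$f:X\dashrightarrow Y$ of finite degree. Then
$$\dot s_1/s_1-\dot s_0/s_0\in I(f).$$
\end{thm}

We allow $j>1$ because the parameter spaces to which the theorem will be
applied may be singular.

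\subsection{Proof of the rigidity theorem}

\begin{step}\label{roots} \emph{Roots and their derivatives.}
Let $\mathcal W\to\mathcal U$ be the unramified covering of degree $m^2$ that
carries relative $n$-forms $\omega_0,\omega_1$ with $\omega_i^m=s_i(\tau)$.
It may be disconnected. Put
$$z=\omega_1/\omega_0,\qquad
\mathcal B=\{(z,\tau):(z^m,\tau)\in\mathcal C\}.$$
The maps $q=(z,\tau):\mathcal W\to\mathcal B$ and $\mathcal B\to\Delta$ are
fibre bundles. Since $\Delta$ is contractible, the whole diagram is
differentiably a product over $\Delta$. This identifies the spaces
$H^n_!(W_\tau)\subset H^n(W_\tau)$, and the forms $Q$, for all $\tau$.

The vector field $\partial_\tau$ of $X\times\Delta$ lifts to $\mathcal W$. As
$\tau\to0$ we have, locally uniformly,
$$\frac{\partial_\tau\omega_i}{j\tau^{j-1}}\to
\dot\omega_i:=\frac1m\frac{\dot s_i}{s_i}\,\omega_i,\qquad
\frac{\partial_\tau z}{j\tau^{j-1}}\to\dot z:=z\psi,\qquad
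\psi:=\frac1m\Big(\frac{\dot s_1}{s_1}-\frac{\dot s_0}{s_0}\Big).$$
Clearly $\omega_i\in L^2(W_\tau)$ for all $\tau$. Apply (\ref{subharmonic})
to $s_i(\tau)$ at each point of $X$ and integrate over $X$. We find that
$\partial_\tau\omega_i\in L^2(W_\tau)$ for almost all $\tau$. Fix a sequence
$\tau_\nu\to0$ of nonzero values at which this holds for $i=0,1$.

Along this sequence the classes of $\partial_\tau\omega_i/(j\tau^{j-1})$
converge, so their norms are bounded by (\ref{norm}). By Fatou's lemma,
\begin{equation}\label{L2}
\dot\omega_0,\ \dot\omega_1\in L^2(W_0).
\end{equation}
\end{step}

\begin{step} \emph{Classes on the fibres.}
For a holomorphic $n$-form $\beta$ on $W_\tau$, let $\fc\beta$ be the
holomorphic section of $R^{n-1}q_*\C\otimes\OO$ over $B_\tau$ given by the
classes of $\beta/dz$ on the fibres. The fibres are affine and $B_\tau$ is an
affine curve. So the Leray spectral sequence gives
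\begin{equation}\label{leray}
H^n(W_\tau)=H^1(B_\tau,R^{n-1}q_*\C),
\end{equation}
and $[\beta]$ corresponds to the class of $\fc\beta\,dz$.

Let $\HH\subset R^{n-1}q_*\C$ be the local system on $\mathcal B$ formed by
the spaces $H^{n-1}_!$ of the fibres. If $\beta\in L^2(W_\tau)$, then
$\fc\beta$ is a section of $\HH\otimes\OO$, by Fubini's theorem and
(\ref{norm}). In particular this holds for
$$\eta:=\fc{\dot z\,\omega_0}=\fc{\dot\omega_1}-z\fc{\dot\omega_0}.$$

The Gauss-Manin derivatives in the coordinates $z,\tau$ satisfy
\begin{equation}\label{GM}
\nabla_\tau\fc{\omega_i}+\nabla_z\fc{(\partial_\tau z)\,\omega_i}
=\fc{\partial_\tau\omega_i}.
\end{equation}
To see this, view $\omega_i$ as an $n$-form on $\mathcal W$ whose contraction
with $\partial_\tau$ is zero. Its differential is
$d\tau\wedge\partial_\tau\omega_i$. Locally
$\omega_i=(dz-\partial_\tau z\,d\tau)\wedge\theta$, where $\theta$ restricts
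to $\omega_i/dz$ on the fibres. Integration over flat families of fibre
cycles turns $\omega_i$ into
$\fc{\omega_i}dz-\fc{(\partial_\tau z)\omega_i}d\tau$, and turns $d\omega_i$
into $\fc{\partial_\tau\omega_i}\,d\tau\wedge dz$. It commutes with $d$,
which gives (\ref{GM}).

Let $c$ be the section $\fc{\omega_0}$ at $\tau=0$. Since
$\omega_i=z^i\omega_0$, formula (\ref{GM}) gives, in flat frames near any
point of $B_0$,
\begin{equation}\label{expansion}
\fc{\omega_i}=z^ic+\tau^j\big(\fc{\dot\omega_i}-\nabla_z(z^i\eta)\big)
+O(\tau^{j+1}).
\end{equation}
\end{step}

\begin{step} \emph{Use of semisimplicity.}
For each $\tau$ there is a cofinite set $B'_\tau\subset B_\tau$ over which
$W_\tau$ has a smooth projective relative compactification, with relative
normal crossings boundary. There $\HH$ is a direct summand of the variation
of Hodge structure of the compactified fibres. Its $(n-1,0)$ part $F_\tau$ is
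the bundle of square integrable forms on the fibres, with the $L^2$ norm.
The map $\pi_1(B'_\tau)\to\pi_1(\mathcal B)$ is onto, so one decomposition
(\ref{isotypic}) of the local system serves for all $\tau$.

Let $a$ be an endomorphism of $\HH$ with $a(F_\tau)\subset F_\tau$, and let
$\beta\in L^2(W_\tau)$. Then $a\fc\beta=\fc{a\beta}$ for a holomorphic
$n$-form $a\beta$ over $B'_\tau$. By lemma \ref{hodge} this form is square
integrable, so it extends to an element of $L^2(W_\tau)$.
\medskip

\noindent{\bf Claim:} if $p:\HH\to\VV_\rho$ satisfies $p(c)=0$, then
$p(\eta)=0$.
\medskip

Fix a norm on $U_\rho$. By lemma \ref{hodge} there are unit vectors $u_\nu$
such that $a_\nu=p\otimes u_\nu$ preserves $F_{\tau_\nu}$. Passing to a
subsequence, we have $a_\nu\to a=p\otimes u$ with $u\ne0$. Consider
$$\gamma_{i,\nu}=a_\nu\Big(\frac{\omega_i}{\tau^j}-
\frac{\partial_\tau\omega_i}{j\tau^{j-1}}\Big)\Big|_{\tau=\tau_\nu}
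\in L^2(W_{\tau_\nu}).$$
As $a_\nu(c)=0$, formula (\ref{expansion}) shows that
$$\fc{\gamma_{i,\nu}}\to-\nabla_z(z^i\,a\eta)$$
locally uniformly on $B_0$. The limit, multiplied by $dz$, is exact. By
(\ref{leray}) the classes $[\gamma_{i,\nu}]$ tend to zero, and by
(\ref{norm}) so do the norms $\|\gamma_{i,\nu}\|$. The mean value inequality
then shows that the forms tend to zero locally uniformly, and so do the
sections $\fc{\gamma_{i,\nu}}$. Therefore
$$\nabla_z(a\eta)=0,\qquad\nabla_z(z\,a\eta)=0 .$$
These two equations give $a\eta=0$, which proves the claim.

As $\HH$ is semisimple, the claim means that whenever $\HH'\subset\HH$ is a
local subsystem and $c$ is a section of $\HH'\otimes\OO$, the same is true of
$\eta$.
\end{step}

\begin{step} \emph{Descent to $Y$.}
Choose dense open sets $U'\subset U_0$ and $Y'\subset Y$ such that
$f:U'\to Y'$ is finite and \'etale. The roots of $s_0,s_1$ define a covering
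$\widetilde Y\to Y'$, and $W'=U'\times_{Y'}\widetilde Y$ is open in $W_0$.
Both $z$ and $\omega_0$ come from $\widetilde Y$. Over a cofinite subset of
$B_0$, the varieties $W'$ and $\widetilde Y$ are fibre bundles. The classes
in $\HH$ whose restriction to $W'_z$ comes from $\widetilde Y_z$ form a local
subsystem $\HH'$. It contains the values of $c$, hence those of
$\eta=z\fc{\psi\omega_0}$.

It follows that the class of $\psi\omega_0/dz$ on $W'_z$ is unchanged by
averaging over the fibres of $W'_z\to\widetilde Y_z$. That is,
$\psi\omega_0/dz$ and $(\tr\psi)\omega_0/dz$ are cohomologous on $W'_z$. For
almost all $z$ the first form is square integrable by (\ref{L2}), and then so
is the second. By (\ref{norm}) they are equal, and therefore $\psi=\tr\psi$.
Finally $\tr(\dot s_i/s_i)\in I(f)$ for $i=0,1$, by (\ref{L2}) and lemma
\ref{trace}. Hence $\psi\in I(f)$.\qed
\end{step}

\section{Boundedness}\label{boundedness}

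We now bound the number of topological types of pencils. Let $X$ be of
general type, with volume $v$. Let $m$ be such that $|mK_X|$ is birational,
and put $w=m^nv$. By (\ref{degree}) we have $w\ge1$ and $\dim V\le w+n$.
From now on the constants implied by $O(\cdot)$ in an estimate depend only on
$n$, and can be computed.

\subsection{A hypersurface model}\label{model}

A general projection of the $m$-canonical image is birational onto a
hypersurface of degree $\delta\le w$, with affine equation
$G(x_1,\dots,x_{n+1})=0$. The $x_i$ are ratios of $m$-canonical forms with a
common denominator. Put $G'=\partial G/\partial x_{n+1}$. Our questions are
birational, so we may assume that $X_*=\{G=0,\ G'\ne0\}$ is an open subset
of $X$.

By adjunction, every $s\in V$ can be written as
$$s=P_s(x)\,(dx_1\wedge\dots\wedge dx_n/G')^m ,$$
with $P_s$ a polynomial of degree at most $m(\delta-n-2)$ that depends
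linearly on $s$. Indeed, on the normalization of the hypersurface, $s$ is a
section of $\OO(m(\delta-n-2))$ lying in the conductor ideal.

\subsection{Two estimates}

Given a finite set $\mathcal Q$ of polynomials on a vector space, a
\emph{cell} of $\mathcal Q$ is a nonempty set obtained by prescribing, for
each member of $\mathcal Q$, whether or not it vanishes.

\begin{prop}\label{cells}
There is a finite set $\mathcal Q$ of polynomials on $V\times V$, of degree
at most $(2mw)^{O(1)}$ and with at most $(2mw)^{O(w)}$ cells, such that every
family of pencils $\Delta\to V\times V$ contained in one cell is
topologically trivial.
\end{prop}

Let $T\subset\C^p$ be an algebraic set, and let $g$ be a linear map on
$\C^p$. We say that $u\in T$ is \emph{stationary} if $g(\dot u)=0$ for every
holomorphic arc $u+\tau^j\dot u+O(\tau^{j+1})$ in $T$, with any $j\ge1$.

\begin{prop}\label{stationary}
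If $T$ is defined by equations of degree at most $D$, then $g$ takes at most
$(4D+2)^{2p}$ values at the stationary points.
\end{prop}

Both propositions are proved in \S\ref{complexity}.

\section{Finiteness}

Our main results are the following two theorems.

\begin{thm}\label{fields}
Let $X$ be of general type, of dimension $n$ and volume $v$. As
$f:X\dashrightarrow Y$ runs over all dominant rational maps, the number of
subfields $I(f)\subset\C(X)$ is at most $(v+2)^{c_nv}$. The constant $c_n$
can be computed from $n$ and the integer $m_n$ of theorem
{\rm\ref{iitaka}}.
\end{thm}

\begin{thm}\label{rings}
In the same situation, the graded algebras $R(Y)$ fall into finitely many
isomorphism classes. The number of classes is bounded in terms of $n$ and an
upper bound for $v$.
\end{thm}

\subsection{Maps of finite degree}

\begin{prop}\label{count}
Let $m,w$ be as in \S\ref{boundedness}. Consider the dominant maps
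$f:X\dashrightarrow Y$ of finite degree for which the $m$-canonical image of
$Y$ has dimension $\kappa(Y)$. They give at most $(2mw)^{O(w)}$ fields
$I(f)$.
\end{prop}

\begin{proof}
It is enough to bound the size of a finite set $\mathcal L$ of such fields,
all of the same transcendence degree $k\ge1$. For each $L=I(f)$ in
$\mathcal L$, choose $s_0,\dots,s_k\in H^0(Y,mK_Y)$ such that the ratios
$\phi_i=s_i/s_0$ form a transcendence basis of $L$. Let
$\ell=(\ell_1,\dots,\ell_{n-k})$ be general linear forms in $x$. There is a
dense open set $X^\circ\subset X_*$ on which, for every $L\in\mathcal L$:
\begin{itemize}
\item the $s_i$ do not vanish, and $(\phi,\ell):X^\circ\to\C^n$ is \'etale;
\item the inclusion $L\subset\C(X)$ is induced by a smooth morphism $\pi_L$
to a smooth variety.
\end{itemize}

We first describe each field by a finite set of points. Choose a general
point $x^*\in X^\circ$, and then a general $y^*\in\C^{n-k}$. Let $F_L$ be the
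fibre of $\pi_L$ through $x^*$, and put
$$\Xi_L=F_L\cap\{\ell=y^*\}=\{\xi_1,\dots,\xi_d\}.$$
This set lies in one fibre of $(\phi,\ell)$, a map given by sections of
$2mK_X$. So $d\le2^nw$ by (\ref{degree}).

The sets $\Xi_L$ are distinct. Indeed, if $L'\not\subset L$, a function in
$L'\setminus L$ is not constant on the general fibre of $\pi_L$. Then
$F_L\setminus F_{L'}$ is a nonempty open subset of $F_L$. Since $\ell$ is
\'etale on it, it meets $\{\ell=y^*\}$.

Now fix $d$, and fix the cells $S_1,\dots,S_k$ of $\mathcal Q$ that contain
the pairs $(s_0,s_1),\dots,(s_0,s_k)$. There are $(2mw)^{O(w)}$ choices.
Define $T\subset V^{k+1}\times(\C^{n+1})^d$ by the equations
\begin{gather*}
P(s_0,s_i)=0\quad\text{for all $P\in\mathcal Q$ that vanish on $S_i$},\\
G(\xi_l)=0,\qquad\ell(\xi_l)=y^*,\qquad
P_{s_i}(\xi_l)P_{s_0}(x^*)=P_{s_0}(\xi_l)P_{s_i}(x^*),
\end{gather*}
for $1\le i\le k$ and $1\le l\le d$. Let $g$ be the projection to
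$(\xi_1,\dots,\xi_d)$. Each $L$ with the chosen data gives a point
$u_L\in T$, and the values $g(u_L)$ are distinct.

We check that $u_L$ is stationary. Take an arc
$u_L+\tau^j\dot u+O(\tau^{j+1})$ in $T$. For small $\tau$ the pair
$(s_0,s_i)$ stays linearly independent and stays in $S_i$. By proposition
\ref{cells} and theorem \ref{rigidity}, the function
$$\dot\phi_i=\phi_i\,(\dot s_i/s_i-\dot s_0/s_0)$$
belongs to $L$. It is regular on $X^\circ$, hence constant on $F_L$. The
identity $\phi_i(\xi_l)=\phi_i(x^*)$ holds along the arc, and its terms of
order $j$ give
$$d\phi_i(\dot\xi_l)=\dot\phi_i(x^*)-\dot\phi_i(\xi_l)=0 .$$
Moreover $\dot\xi_l$ is tangent to $X^\circ$ and $\ell(\dot\xi_l)=0$. As
$(\phi,\ell)$ is \'etale, we get $\dot\xi_l=0$.

The set $T$ is defined in $O(w)$ variables by equations of degree
$(2mw)^{O(1)}$. Proposition \ref{stationary} completes the proof.
\end{proof}

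\subsection{Targets of lower dimension}\label{lower}

As in the classical case we cut $X$ by a general divisor. Here we also have
to keep track of the volume.

\begin{proof}[Proof of theorem \ref{fields}]
Take $m=m_n$. Targets with $\kappa(Y)\le0$ give only the field $\C$. The
other targets of dimension $n$ are covered by proposition \ref{count} and
theorem \ref{iitaka}. So let $n\ge2$, and consider finitely many maps to
varieties of dimension less than $n$, with distinct fields.

We may assume that the moving part $M$ of $|mK_X|$ is free. A general
$X'\in|2M|$ is smooth, irreducible and of general type, and it dominates all
these targets.

The fields remain distinct on $X'$. To see this, let $L,L'$ be two of them
and let $h\in L'\setminus L$. Work on an open set which is embedded by $|M|$,
where $h$ is regular and $L$ is induced by a smooth morphism $\pi_L$. Some
fibre of $\pi_L$ contains two points where $h$ has different values. The
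fibre has positive dimension, so some quadric passes through both points and
is transversal to the fibre at each. The existence of such a pair of points
is a constructible condition on $X'$, and it is open by the implicit function
theorem. So it holds for general $X'$. It implies that $h|_{X'}$ is not in
$L$, since $\pi_L|_{X'}$ is smooth at the two points.

To bound the volume, let $\rho:\widehat X\to\mathbb P^1$ resolve a general
pencil in $|2M|$. The bundle $\rho_*\omega_{\widehat X/\mathbb P^1}^{\otimes j}$
is nef by \cite{K}, and has rank $h^0(X',jK_{X'})$. Twisting by $\OO(j)$ we
get
$$(j+1)\,h^0(X',jK_{X'})\le h^0\big(\widehat X,j(K_{\widehat X}+3X')\big)
\le h^0\big(X,j(1+6m)K_X\big).$$
Hence $\vol(K_{X'})\le(1+6m)^nv$.

Let $N_n(v)$ be the supremum of the number of fields, over all $X$ of
dimension $n$ and volume at most $v$. We have shown that
$$N_n(v)\le(2m^{n+1}v)^{O(m^nv)}+N_{n-1}\big((1+6m)^nv\big).$$
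Since $v\ge m^{-n}$, the theorem follows by induction on $n$.
\end{proof}

\subsection{Canonical rings}

We prove theorem \ref{rings}. By \S\ref{lower} and induction, it is enough to
treat targets of dimension $n$. Put $m=m_n$. If $\kappa(Y)\le0$, then $R(Y)$
is $\C$ or a polynomial ring on one generator whose degree divides $m$. By
theorem \ref{fields} we may thus fix the field $L=I(f)\ne\C$.

As in Fujino and Mori \cite{FM}, we write $R(Y)$ as the section ring of a
$\mathbb Q$-divisor on a model of $L$. The point is that one model serves for
all $Y$.

\begin{step}\label{toroidal} \emph{A model of $L$.}
By weak toroidalization \cite[Theorem 1.1]{ADK}, the inclusion
$L\subset\C(X)$ is induced by a morphism $\pi_0:X_0\to Z_0$ of smooth
complete varieties which is toroidal for simple normal crossings divisors
$\Gamma_X,\Gamma_Z$. In particular $\pi_0^*\Omega^1_{Z_0}(\log\Gamma_Z)$ is a
subbundle of $\Omega^1_{X_0}(\log\Gamma_X)$, and
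$\pi_0^*\Gamma_Z\le N\Gamma_X$ for some integer $N>0$.

Write $A$ for log discrepancy. A divisorial valuation $E$ of $\C(X)$ is either
trivial on $L$, or restricts to $e\lambda$, with $e$ a positive integer and
$\lambda$ a divisorial valuation of $L$. Consider the second case. A local
generator of $K_{X_0}+\Gamma_X$ is the wedge product of a generator of
$K_{Z_0}+\Gamma_Z$ with a logarithmic form. Therefore
$A_{X_0,\Gamma_X}(E)\ge eA_{Z_0,\Gamma_Z}(\lambda)$. Adding
$\ord_E\Gamma_X\ge e\lambda(\Gamma_Z)/N$, we obtain
\begin{equation}\label{discrepancy}
A_{X_0}(E)\ge e\,\alpha(\lambda),\qquad
\alpha(\lambda):=A_{Z_0,\Gamma_Z}(\lambda)+\lambda(\Gamma_Z)/N\ge1/N .
\end{equation}
If $\alpha(\lambda)<1$, then $A_{Z_0,\Gamma_Z}(\lambda)=0$, so $\lambda$ is
monomial, and $\lambda(\Gamma_Z)<N$. There are finitely many such $\lambda$.

Choose a smooth projective model $Z$ of $L$ on which these valuations are
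divisors, as well as the nontrivial restrictions of all prime divisors of
$X_0$. Replace $X$ by a model that dominates $X_0$ and has a morphism
$\pi:X\to Z$. Let $\Theta\subset Z$ be a reduced divisor which contains every
$\lambda$ with $\alpha(\lambda)<1$, and outside of which $\pi$ is smooth.
\end{step}

\begin{step}\label{divisor} \emph{The divisor of a target.}
Let $I(f)=L$. Let $b$ be the greatest common divisor of the degrees that
occur in $R(Y)$, so $b$ divides $m$. Let $\sigma$ be a ratio of two nonzero
pluricanonical forms which has degree $b$. Then
$H^0(Y,jbK_Y)\subset L\sigma^j$.

For a prime divisor $\Lambda\subset Z$, list the prime divisors of $X$ that
restrict to a positive multiple $e\Lambda$. If $\Lambda\subset\Theta$, add to
the list the prime divisors of $Y$ that restrict to $e\Lambda$ with $0<e<N$.
Let $D_\sigma$ be the $\mathbb Q$-divisor whose coefficient at $\Lambda$ is
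the minimum of $\ord(\sigma)/e$ over this finite list. We claim that
\begin{equation}\label{sections}
H^0(Y,jbK_Y)=H^0(Z,\lfloor jD_\sigma\rfloor)\,\sigma^j\qquad(j>0).
\end{equation}

The left side is clearly contained in the right. Let $\xi\ne0$ belong to the
right side. It is regular along every divisor that is trivial on $L$, since
$L^*\sigma^{m/b}$ contains a regular form. Together with the definition of
$D_\sigma$, this shows that $\xi$ is regular on $X_0$. Suppose that $\xi$ has
a pole along a prime divisor $F\subset Y$, which restricts to $e\lambda$.
Extend $F$ to a valuation $E$ of $\C(X)$, with ramification index $r$. By
(\ref{discrepancy}) and the Hurwitz formula,
$$re\,\alpha(\lambda)\le A_{X_0}(E)\le1+\frac{\ord_E\xi}{jb}
=r\Big(1+\frac{\ord_F\xi}{jb}\Big)<r .$$
So $\alpha(\lambda)<1$ and $e<N$. Thus $F$ is on our list, a contradiction.
This proves (\ref{sections}).

Take $0\ne s=h\sigma^{m/b}\in H^0(Y,mK_Y)$, and write
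$$(m/b)D_\sigma+\dv(h)=D_s+D',$$
where $D'$ is supported on $\Theta$ and $D_s$ has no component in $\Theta$.
The coefficients of $D'$ are nonnegative and have bounded denominators. They
are bounded above, because nonzero elements of $V$ vanish to bounded order
along $\pi^{-1}\Theta$. So there are finitely many possible $D'$. The
fractional part of $D_\sigma$ is supported on $\Theta$, and also has finitely
many possible values.

The divisor $D_s$ is integral and depends only on $s\in V$. Over
$Z\setminus\Theta$ it is the largest divisor whose pullback is at most
$\dv(s)$. The $m$-torsion of $\Pic Z$ is finite. By (\ref{sections}), the
finiteness of the rings will follow once we know that the $D_s$ lie in
finitely many linear equivalence classes.
\end{step}

\begin{step}\label{picard} \emph{Rigidity of the divisor class.}
Let $\Sigma\subset V\setminus\{0\}$ be the set of all forms $s$ obtained in
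this way. Let $T\subset V\setminus\{0\}$ be irreducible and locally closed,
with $\Sigma\cap T$ Zariski dense. By noetherian induction it suffices to
show that the class of $D_s$ is constant on a dense open subset of $T$.

Shrinking $T$, we may assume that it is smooth and affine, and that the $D_s$
are the fibres of a divisor on $Z\times T$. Let $g_a$ be local equations of
this divisor on a finite Zariski open cover $\{U_a\}$. Let $\partial$ be one
of finitely many vector fields that span the tangent bundle of $T$. The
derivative of $T\to\Pic Z$ along $\partial$ is the class in $H^1(Z,\OO_Z)$ of
the cocycle $\partial g_a/g_a-\partial g_{a'}/g_{a'}$. We show that it
vanishes at the points of $\Sigma$, after shrinking $T$ once more. It then
vanishes identically.

View $s$ as the tautological form on $X\times T$, and put
$$s_a=s/g_a,\qquad
\psi_a=\partial s_a/s_a=\partial s/s-\partial g_a/g_a .$$
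Over $U_a$ the form $s_a$ is regular outside $\pi^{-1}\Theta$. Take a log
resolution of $\pi^{-1}\Theta\times T$ and of the divisors of $s$,
$\partial s$, $g_a$, $\psi_a$, omitting any of these that vanish identically.
Shrink $T$ so that all strata are smooth over $T$. On the resolution each
density below is locally a monomial in fibre coordinates, up to a positive
smooth factor. Its local integrability on a fibre is therefore equivalent to
its local integrability on the total space.

On the total space we can apply (\ref{subharmonic}) along the integral curves
of $\partial$. This gives the following, at every point of $T$.
\begin{enumerate}
\item[(i)] The density $|\partial s/s|^2|s|^{2/m}$ is integrable on $X$.
\item[(ii)] The density $|\psi_a|^2|s_a|^{2/m}$ is locally integrable over
the part of $U_a$ outside $\Theta$.
\item[(iii)] Let $y$ be a local equation of a component of $\Theta$, at a
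general point of it in $U_a$, and let $\beta\in\mathbb R$. If
$|y|^{2\beta}|s_a|^{2/m}$ is integrable over a neighbourhood of that point,
then so is $|\psi_a|^2|y|^{2\beta}|s_a|^{2/m}$.
\end{enumerate}

Now let $s\in\Sigma\cap T$ come from $Y$, and put $h_a=\tr\psi_a$. By (i) and
lemma \ref{trace} we have $h_a\in L$. By (\ref{contraction}), statements (ii)
and (iii) hold with $h_a$ in place of $\psi_a$.

Let $\Lambda\subset Z$ be a prime divisor that meets the slice of $U_a$. If
$\Lambda\not\subset\Theta$, then $s_a$ does not vanish identically on
$\pi^{-1}(\Lambda\setminus\Theta)$, and (ii) excludes a pole of $h_a$ along
$\Lambda$. If $\Lambda\subset\Theta$, the exponents $\beta$ allowed in (iii)
form a half-line $(\beta_0,\infty)$ with $\beta_0$ finite. A pole of $h_a$
would make this half-line stable under $\beta\mapsto\beta-1$, which is
absurd. Hence each $h_a$ is regular, and our cocycle is the coboundary
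$h_{a'}-h_a$. This proves the finiteness.
\end{step}

\begin{step} \emph{Uniformity.}
Let $n$ be fixed and $v$ bounded. By \S\ref{model} and theorem \ref{iitaka},
the pair $(X,L)$ is described by boundedly many polynomials of bounded
degree. By noetherian induction, it is enough to bound the number of rings
over a dense open subset of an irreducible variety $H$ parametrizing such
pairs. We may also replace $H$ by a finite cover.

Carry out \ref{toroidal} on the geometric generic fibre and spread it out
over $H$. Then all the finite sets in \ref{divisor} have bounded size, and
the spaces $V$ and $H^1(Z,\OO_Z)$ form vector bundles on $H$.

In \ref{picard}, take $\Sigma$ and $T$ in the total space of the bundle $V$.
Shrink $T$ so that it is smooth over its image in $H$, and use vector fields
tangent to the fibres of $T\to H$. The same argument, applied in these
fibres, shows that the relative derivative of the class of $D_s$ vanishes on
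$\Sigma\cap T$, hence on $T$. So the class is constant on each connected
component of each fibre. The number of these components is bounded, and
finitely many such $T$ cover $\Sigma$. This proves theorem \ref{rings}.\qed
\end{step}

\section{The estimates of complexity}\label{complexity}

It remains to prove the two propositions of \S\ref{boundedness}. Although
there are $O(w)$ parameters, only $n+2$ variables have to be eliminated. This
is what keeps the degrees polynomial in $w$.

\subsection{Elimination and topological triviality}

\begin{proof}[Proof of proposition \ref{cells}]
We use Collins' projection, see \cite[\S5.1]{BPR}. Let
$\mathcal P\subset\C[t][y]$ consist of at most $D$ polynomials of degree at
most $D$, where $D\ge2$ and $t$ stands for any number of variables. A
truncation of a polynomial is obtained by dropping its terms above some
degree in $y$. Let $\mathcal P'\subset\C[t]$ consist of the coefficients of
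the members of $\mathcal P$, and of the principal subresultant coefficients
of the pairs $(P,\partial_yP)$ and $(P,\widetilde P)$, for all truncations
$P,\widetilde P$ of members of $\mathcal P$. The size and the degrees of
$\mathcal P'$ are at most $D^{O(1)}$.

On a cell of $\mathcal P'$ the following are constant: the degree in $y$ of
each member of $\mathcal P$, the number of its distinct roots, and the degree
of the greatest common divisor of any two members. Let $M$ be a connected
complex manifold that maps holomorphically into this cell. Then the roots of
those members that are not identically zero form a finite unramified covering
of $M$, inside $M\times\C$. Partition $M\times\C$ into the connected
components of this covering and its complement. Each piece is a connected
manifold and a fibre bundle over $M$. On each piece, every member of
$\mathcal P$ vanishes identically or nowhere.

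Start with the polynomials
$$y,\quad G(x),\quad G'(x),\quad P_{s_0}(x),\quad P_{s_1}(x)-yP_{s_0}(x),$$
and eliminate $x_{n+1},\dots,x_1,y$ in this order. We obtain a set
$\mathcal Q$ of polynomials on $V\times V$, whose size and degrees are at
most $D'=(2mw)^{O(1)}$. By \cite{RBG} it has at most $(D'^2+1)^{2\dim V}$
cells, and this is $(2mw)^{O(w)}$.

Let a family of pencils over $\Delta$ lie in one cell. Applying the
construction above $n+2$ times, we partition $\Delta\times\C^{n+2}$ into
finitely many towers of fibre bundles over $\Delta$. Their slices are smooth
affine varieties, since each step takes a finite \'etale cover or the
complement of a hypersurface in a product with $\C$.

The graph of $s_1/s_0$ over the set $\{s_0s_1\ne0\}\subset X_*\times\Delta$ is
a union of pieces. Its slices are irreducible of dimension $n$, so exactly
one of these pieces has dimension $n+1$. Take this piece as $\mathcal U$, and
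its image in the space of $(y,\tau)$ as $\mathcal C$. The slices of
$\mathcal C$ are cofinite because $s_1/s_0$ is not constant. So the family is
topologically trivial.
\end{proof}

\subsection{Counting stationary values}

\begin{proof}[Proof of proposition \ref{stationary}]
We follow the approach to near-critical values in \cite{YC}. Let
$u_1,\dots,u_N$ be stationary points with distinct values of $g$. Choose a
real linear form $\gamma$ which factors through $g$ and separates them. Every
limit of secant directions of $T$ at $u_i$ is the leading direction of a
holomorphic arc, as one sees on the blow-up of $u_i$. Hence
$$\gamma(u)-\gamma(u_i)=o(|u-u_i|)\qquad\text{as $u\to u_i$ in $T$}.$$
Let $F$ be the sum of the squared moduli of the equations of $T$. Let $K$ be
a closed ball with all the $u_i$ in its interior.

Given $\epsilon>0$, choose $r\le\epsilon$ so small that each ball
$|u-u_i|\le r$ lies in $K$, and that
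$|\gamma(u)-\gamma(u_i)|<\epsilon r/2$ on its intersection with $T$. Put
$\Phi=\gamma+RF$, with $R$ a large constant. Then the function
$\Phi+\epsilon|u-u_i|^2/r$ is larger on the sphere $|u-u_i|=r$ than at its
centre. It attains its minimum on the ball at an interior point $u_i'$, where
$$|\nabla\Phi(u_i')|\le2\epsilon,\qquad
\gamma(u_i)-\|\gamma\|\epsilon\le\Phi(u'_i)\le\gamma(u_i).$$

Consider the set $K_\epsilon=\{u\in K:|\nabla\Phi|^2\le4\epsilon^2\}$. Two
points in the same connected component are joined within it by a path whose
length is bounded in terms of $p$, $D$ and $K$ only \cite[Ch.~4]{YC}. So the
oscillation of $\Phi$ on a component tends to zero with $\epsilon$,
independently of $R$. For small $\epsilon$ the points $u'_1,\dots,u'_N$
therefore lie in different components.

The set $K_\epsilon\subset\mathbb R^{2p}$ is defined by two weak polynomial
inequalities, whose degrees add up to at most $4D$. By Milnor
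\cite[Theorem 3]{Mi} it has at most $(4D+2)^{2p}$ connected components.
\end{proof}

\end{document}
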